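\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\modu}{mod}
\newcommand{\tors}[1]{#1\text{-}\mathrm{tors}\,}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ul}{\underline{l}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
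\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Every finite lattice is an interval of higher torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segovia (2026) proved that the higher torsion classes of the higher Auslander and Nakayama algebras of type $\mathbf{A}$ form join-semidistributive lattices, and asked whether this is true in every $d$-cluster tilting subcategory. We extend the result to the higher Nakayama algebras of types $\mathbf{A}_\infty^\infty$ and $\widetilde{\mathbf{A}}$, and we answer the general question negatively. In fact, for each $d\geq 2$, every finite lattice is an interval in the lattice of $d$-torsion classes of some finite-dimensional algebra. Thus no property of finite lattices that passes to intervals holds for all these lattices, unless it holds for all finite lattices. For each $d\geq 2$ we also give a $d$-representation-finite algebra with acyclic quiver whose lattice of $d$-torsion classes is neither join-semidistributive nor left modular.
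\end{abstract}

\maketitle

\section{Introduction}

Semidistributivity is a basic property of the lattice of torsion classes of a finite-dimensional algebra \cite{DIRRT}. In higher homological algebra \cite{Iya}, the module category is replaced by a $d$-cluster tilting subcategory $\cM$, and torsion classes by the $d$-torsion classes of J\o rgensen \cite{Jor}. August \textit{et al.} \cite{AHJKPT} showed that these form a complete lattice $\tors{d}\cM$, which need not be semidistributive. Segovia \cite{Seg} then proved that one half of semidistributivity survives in the standard examples. For a higher Auslander algebra of type $\mathbf{A}$ the lattice is join-semidistributive, and also join-extremal and left modular, and for a higher Nakayama algebra of type $\mathbf{A}$ it is a quotient of such a lattice. More recently, B\o rve, J\o rgensen and Sand\o y \cite{BJS} described the spine of $\tors{d}\cM$ when $\cM$ is finite and has no cycles. To our knowledge, the question of whether $\tors{d}\cM$ is always join-semidistributive \cite[Question 5.6]{Seg} has remained open.

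Our aim is to find how far Segovia's theorem extends. On the positive side, we prove join-semidistributivity for the higher Nakayama algebras of types $\mathbf{A}_\infty^\infty$ and $\widetilde{\mathbf{A}}$, together with left modularity in the first case (Theorems \ref{thm:infinite} and \ref{thm:cyclic}). The general question has a negative answer. Our main result (Theorem \ref{thm:main}) is that \emph{for every $d\geq 2$ and every finite lattice $L$, there is a finite-dimensional algebra with a $d$-cluster tilting subcategory $\cM$ such that $L$ is isomorphic to an interval of $\tors{d}\cM$}. The range $d\geq 2$ is optimal, since for $d=1$ all intervals are semidistributive. Restricting to the higher analogues of Dynkin quivers does not restore Segovia's theorem: for every $d\geq 2$ there is a $d$-representation-finite algebra with acyclic quiver whose lattice is neither join-semidistributive nor left modular (Theorem \ref{thm:RF}). We do not know whether every finite lattice is a whole lattice of $d$-torsion classes.

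The proof of the main result is the construction of a circuit. We find an algebra, which we call a gate, in which the presence of two simple projective modules in a $d$-torsion class forces the presence of a certain simple injective module. We then connect many copies of the gate, by identifying sources with sinks, so as to encode the order and the joins of $L$. The underlying algebras come from work of Herschend and Iyama \cite{HI}. The identification of a source with a sink is classical \cite{MV}, and it has been used to construct cluster tilting subcategories in \cite{Vas,HKV,Xin}.

Section \ref{sec:background} collects the background. Section \ref{sec:gates} contains the general construction: gates are defined in Section \ref{sec:defgate}, gluing is studied in Section \ref{sec:gluing}, the circuit is built in Section \ref{sec:circuit}, and in Section \ref{sec:lift} we pass from $d$ to $d+1$. In Section \ref{sec:examples} we exhibit a gate (Section \ref{sec:B}), deduce the negative results (Section \ref{sec:negative}) and treat the higher Nakayama algebras (Section \ref{sec:Nakayama}). Some questions are left for Section \ref{sec:open}.

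\section{Background}
\label{sec:background}

\subsection{Posets and lattices}

We use the terminology of \cite{Seg}. A lattice is \emph{join-semidistributive} if $x\vee y=x\vee y'$ implies $x\vee(y\wedge y')=x\vee y$. A complete lattice is \emph{completely join-semidistributive} if the same holds for any nonempty family in place of $y,y'$. The two notions agree for finite lattices. The \emph{join-congruence uniform} lattices, also called finite lower bounded lattices, are join-semidistributive and form a class closed under sublattices and quotients \cite[Chapter II]{FJN}.

An element $a$ is \emph{left modular} if $(b\vee a)\wedge c=b\vee(a\wedge c)$ whenever $b\leq c$. Surjective lattice morphisms send left modular elements to left modular elements. A lattice is \emph{left modular} if it has a maximal chain of such elements. A finite lattice is \emph{join-extremal} if its length equals its number of join-irreducibles.

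\subsection{Higher torsion classes}

Algebras are basic and finite-dimensional over an algebraically closed field $\K$, except that locally bounded categories are allowed in type $\mathbf{A}_\infty^\infty$. Modules are finite-dimensional right modules, viewed as representations of a quiver, and $D=\Hom_\K(-,\K)$. Subcategories are full and closed under finite sums and summands.

A functorially finite subcategory $\cM\subseteq\modu A$ is \emph{$d$-cluster tilting} if, for any module $X$, each of the conditions ``$\Ext^i(\cM,X)=0$ for $0<i<d$'' and ``$\Ext^i(X,\cM)=0$ for $0<i<d$'' is equivalent to $X\in\cM$. Every module $N$ then has an exact sequence $0\to N\to X^1\to\cdots\to X^d\to0$ with all $X^i\in\cM$ \cite{Iya}. We call $\cM$ \emph{finite} if it has finitely many indecomposables.

\begin{definition}[\cite{Jor}]
A subcategory $\cU\subseteq\cM$ is a \emph{$d$-torsion class} if each $M\in\cM$ has an exact sequence $0\to U_M\to M\to X^1\to\cdots\to X^d\to0$ in $\cM$, with $U_M\in\cU$, such that the complex $0\to\Hom(U,X^1)\to\cdots\to\Hom(U,X^d)\to0$ is exact for all $U\in\cU$.
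\end{definition}

By \cite[Theorem 1.2]{AHJKPT}, the $d$-torsion classes form a complete lattice $\tors{d}\cM$ in which meets are intersections. Let $t_\cU M$ be the \emph{trace} of $\cU$ in $M$, that is, the sum of the images of all morphisms from $\cU$ to $M$. We will use the following variant of \cite[Theorem 1.1]{AJST}.

\begin{lemma}
\label{lem:criterion}
A subcategory $\cU\subseteq\cM$ is a $d$-torsion class if and only if every indecomposable $M\in\cM$ satisfies:
\begin{enumerate}
\item[(T1)] $t_\cU M\in\cU$;
\item[(T2)] $\Ext^d(U,t_\cU M)\to\Ext^d(U,M)$ is injective for all $U\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\in\cU$ be a submodule of $M$, and let $0\to M/N\to X^1\to\cdots\to X^d\to0$ be exact with all $X^i\in\cM$. Let $U\in\cU$. By dimension shifting, the cohomology groups of $\Hom(U,X^\bullet)$ are the $\Ext^i(U,M/N)$ for $0\leq i<d$. By the long exact sequence, they all vanish if and only if $\Hom(U,N)\to\Hom(U,M)$ is surjective and $\Ext^d(U,N)\to\Ext^d(U,M)$ is injective. The first condition holds for all $U\in\cU$ if and only if $N=t_\cU M$.
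\end{proof}

Two consequences are immediate. A module of $\cM$ that is a quotient of a module of a $d$-torsion class belongs to that class. If $\mathcal{X}\subseteq\cM$ is a set of simple modules with $\Ext^d(\mathcal{X},\mathcal{X})=0$, then $\add\mathcal{X}$ is a $d$-torsion class.

An algebra $\Lambda$ is \emph{$d$-representation-finite} if it has global dimension at most $d$ and a finite $d$-cluster tilting subcategory. This subcategory is then unique. Put $\tau_d=D\Ext^d(-,\Lambda)$, so that $\Ext^d(X,N)\cong D\Hom(N,\tau_dX)$ naturally in $N$. The algebra is \emph{$2$-homogeneous} if $\tau_d$ sends each indecomposable injective to an indecomposable projective.

\begin{proposition}[{\cite[Corollary 1.5 and Lemma 4.4]{HI}}]
\label{prop:HI}
If $\Lambda$ is $2$-homogeneous $d$-representation-finite, then $\cM=\add(\Lambda\oplus D\Lambda)$ and $\Hom(D\Lambda,\Lambda)=0$. If moreover $\Lambda'$ is $2$-homogeneous $d'$-representation-finite, then $\Lambda\otimes_\K\Lambda'$ is $2$-homogeneous $(d+d')$-representation-finite.
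\end{proposition}

For a $2$-homogeneous algebra, condition (T2) takes the following form.
\begin{enumerate}
\item[(T2$'$)] For every injective $I\in\cU$, every morphism $t_\cU M\to\tau_dI$ extends to $M$.
\end{enumerate}

\begin{lemma}
\label{lem:injectives}
Let $\cU$ be a $d$-torsion class of a $2$-homogeneous $d$-representation-finite algebra, and let $I\notin\cU$ be an indecomposable injective. Then $t_\cU I$ is zero or an indecomposable projective with the same socle as $I$. In particular $\Hom(I',I)=0$ for every injective $I'\in\cU$.
\end{lemma}

\begin{proof}
A nonzero proper submodule of $I$ has the same simple socle as $I$, so it is indecomposable and not injective. Now use (T1) and Proposition \ref{prop:HI}.
\end{proof}

\subsection{Higher Nakayama algebras}
\label{sec:backNak}

A \emph{Kupisch series of type $\mathbf{A}_n$} is a sequence $\ul=(l_0,\dots,l_{n-1})$ with $l_0=1$ and $2\leq l_i\leq l_{i-1}+1$ for $i\geq1$. By a \emph{Kupisch series of type $\mathbf{A}_\infty^\infty$} we mean a bounded sequence $\ul=(l_i)_{i\in\Z}$ with $2\leq l_i\leq l_{i-1}+1$ for all $i$. In both cases, let $os_{\ul}^{d+1}$ be the set of sequences $x_1\leq\cdots\leq x_{d+1}$ of indices of $\ul$ such that $x_1\geq x_{d+1}-l_{x_{d+1}}+1$, with the product order. The associated higher Nakayama algebra has a $d$-cluster tilting subcategory whose indecomposables are indexed by $os_{\ul}^{d+1}$ \cite{JK}. We write $L_{\ul}^d$ for its lattice of $d$-torsion classes. The series $(1,2,\dots,n)$ gives the higher Auslander algebra, for which we write $os_n^{d+1}$ and $L_n^d$.

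\begin{theorem}[{\cite[Section 6]{AHJKPT}}]
\label{thm:AHJKPT}
In types $\mathbf{A}_n$ and $\mathbf{A}_\infty^\infty$, a set $T\subseteq os_{\ul}^{d+1}$ belongs to $L_{\ul}^d$ if and only if the following hold for all $x,y,z\in os_{\ul}^{d+1}$.
\begin{enumerate}
\item[(N1)] If $x\in T$, $x\leq y$ and $x_{d+1}=y_{d+1}$, then $y\in T$.
\item[(N2)] If $x,z\in T$ satisfy $x_1\leq z_1-1\leq x_2\leq\cdots\leq x_{d+1}\leq z_{d+1}-1$, and $y_i\in\{x_i,z_i\}$ for all $i$, then $y\in T$.
\end{enumerate}
\end{theorem}

The \emph{colexicographic order} compares two sequences at the last position where they differ. We call its order filters \emph{final segments}.

\begin{theorem}[{\cite[Sections 3.4, 4.2 and 4.3]{Seg}}]
\label{thm:Segovia}
The lattice $L_n^d$ is join-congruence uniform, and the final segments of $os_n^{d+1}$ are left modular elements of it. For $\ul$ of type $\mathbf{A}_n$, the map $T\mapsto T\cap os_{\ul}^{d+1}$ is a surjective lattice morphism $L_n^d\to L_{\ul}^d$.
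\end{theorem}

Here we used that the decreasing colexicographic order is one of the linear extensions allowed in \cite[Section 3.4]{Seg}. Indeed, it lists the sequences by decreasing last entry, and if $(x_1,\dots,x_d,k)\not\leq(i,\dots,i,k)$ then $x_d>i$.

\section{Gates and circuits}
\label{sec:gates}

Throughout this section, $d\geq2$.

\subsection{Definition of the gates}
\label{sec:defgate}

We fix a set of five symbols $\Sigma=\{a,b,x,y,z\}$, and we put
$$\cS=\big\{\emptyset,\ \{b\},\ \{y\},\ \{a,x,y\},\ \Sigma\big\}.$$

\begin{definition}
\label{def:gate}
A \emph{$d$-gate} is a $2$-homogeneous $d$-representation-finite algebra with the following data.
\begin{itemize}
\item Five pairwise non-isomorphic simple modules $a,b,x,y,z$, called the \emph{terminals}, of which $a,b$ are projective and $x,y,z$ are injective. We write $\sigma(\cU)$ for the set of terminals lying in $\cU$.
\item For each $S\in\cS$, a $d$-torsion class $\cG_S$ with $\sigma(\cG_S)=S$ and $\cG_\emptyset\subseteq\cG_S\subseteq\cG_\Sigma$.
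\end{itemize}
We require that every $d$-torsion class $\cU\in[\cG_\emptyset,\cG_\Sigma]$ satisfy:
\begin{enumerate}
\item[(G1)] If $S\in\cS$ and $\sigma(\cU)\subseteq S$, then $\cU\subseteq\cG_S$.
\item[(G2)] If $b\in\cU$, then $\cG_{\{b\}}\subseteq\cU$. If $a\in\cU$, then $\cG_{\{a,x,y\}}\subseteq\cU$. If $a,b\in\cU$, then $\cU=\cG_\Sigma$.
\item[(G3)] If $z\in\cU$, or if $b,y\in\cU$, then $x\in\cU$.
\end{enumerate}
\end{definition}

One should think of $a,b$ as inputs and of $x,y,z$ as outputs. The outputs $x$ and $y$ repeat $a$, and $z$ is the conjunction of $a$ and $b$. Conditions (G1) and (G2) will ensure that the gate has no state other than those seen at its terminals. Note that (G1) gives $\cG_S\subseteq\cG_{S'}$ whenever $S\subseteq S'$.

\subsection{Gluing a sink to a source}
\label{sec:gluing}

Let $\Lambda$ be an algebra with a finite $d$-cluster tilting subcategory $\cM$. Let $p$ be a sink and $q\neq p$ a source of its quiver. The simple module $S_p$ is projective and $S_q$ is injective, so both are in $\cM$. Let $A\subseteq\Lambda$ be the subalgebra spanned by $\rad\Lambda$, the idempotent $e=e_p+e_q$, and the $e_i$ for $i\neq p,q$. Its quiver is obtained by identifying $p$ with $q$, and all paths passing through the new vertex are zero. Let $F:\modu\Lambda\to\modu A$ be the restriction functor, which is exact. We have $FS_p\cong FS_q$.

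\begin{lemma}
\label{lem:node}
Let $X,Y\in\modu\Lambda$.
\begin{enumerate}
\item If $X$ has no summand $S_p$, or $Y$ has no summand $S_q$, then
$$\Hom_A(FX,FY)=\Hom_\Lambda(X,Y)\oplus\Hom_\K(X_q,Y_p).$$
\item The functor $F$ induces a bijection between the indecomposable $\Lambda$-modules, with $S_p$ and $S_q$ identified, and the indecomposable $A$-modules.
\item If $X\in\cM$ has no summand $S_p$ and $Y$ has no summand $S_q$, then $F$ induces isomorphisms $\Ext^i_\Lambda(X,Y)\cong\Ext^i_A(FX,FY)$ for $1\leq i\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the equalities $e_p\rad\Lambda=0=(\rad\Lambda)e_q$.

(1) An $A$-linear map decomposes as $f_0+f_1+f_2$, where $f_0$ respects the vertices of $\Lambda$, and where $f_1:X_q\to Y_p$ and $f_2:X_p\to Y_q$. Every linear map $X_q\to Y_p$ is $A$-linear. Comparing components shows that $f_2$ vanishes on $X\rad\Lambda$ and that its image is annihilated by $\rad\Lambda$. So $f_2\neq0$ would give a summand $S_p$ of $X$ and a summand $S_q$ of $Y$. Hence $f_2=0$, and $f_0$ is $\Lambda$-linear.

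(2) Given an $A$-module $N$, let $N_p=Ne\cap N\rad\Lambda$ and let $N_q$ be a complement of $N_p$ in $Ne$. Letting $e_p$ and $e_q$ act as the corresponding projections makes $N$ a $\Lambda$-module. So $F$ is dense. Between non-simple indecomposables, the second summands in (1) form an ideal of square zero. Hence $F$ keeps these modules indecomposable and pairwise non-isomorphic.

(3) Let $P_\bullet\to X$ be a minimal projective resolution. Since $\Ext^j(X,S_p)=0$ for $0\leq j<d$, none of $P_0,\dots,P_{d-1}$ has a summand $S_p$. Since $F(e_j\Lambda)=e_jA$ for $j\neq p,q$ and $F(e_q\Lambda)\cong eA$, the modules $FP_0,\dots,FP_{d-1}$ are projective. Thus $\Ext^i_A(FX,FY)$ is the cokernel of
$$\Hom_A(FP_{i-1},FY)\longrightarrow\Hom_A(F\Omega^iX,FY).$$
We have $(\Omega^iX)_q=0$, as $\Omega^iX\subseteq\rad P_{i-1}$. By (1), the target is $\Hom_\Lambda(\Omega^iX,Y)$, and the summand $\Hom_\K((P_{i-1})_q,Y_p)$ of the source is sent to zero. So the cokernel is $\Ext^i_\Lambda(X,Y)$.
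\end{proof}

Call a subcategory $\cU\subseteq\cM$ \emph{balanced} if it contains both or neither of $S_p$ and $S_q$. When $p$ and $q$ lie in different blocks, the first assertion below is due to Xing \cite{Xin}; see also \cite{Vas}, and \cite{HKV} for the self-gluing of Nakayama algebras.

\begin{proposition}
\label{prop:gluing}
The subcategory $F\cM$ of $\modu A$ is $d$-cluster tilting, and $\cU\mapsto F\cU$ is an isomorphism from the poset of balanced $d$-torsion classes of $\cM$ to $\tors{d}F\cM$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:node}(2), any $A$-module can be written $FX$ with $X$ having no summand $S_p$, and also $FY$ with $Y$ having no summand $S_q$. Since $S_p$ is projective, Lemma \ref{lem:node}(3) shows that $\Ext^i_A(F\cM,FY)=0$ for $0<i<d$ if and only if $\Ext^i_\Lambda(\cM,Y)=0$ for $0<i<d$, that is, if and only if $Y\in\cM$. The other orthogonality condition is dual. Being finite, $F\cM$ is functorially finite, so it is $d$-cluster tilting.

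The subcategories of $F\cM$ correspond to the balanced subcategories $\cU$ of $\cM$. Suppose that $\cU$ or $F\cU$ is a $d$-torsion class. If some $X\in\cU$ has $X_q\neq0$, then $S_q$ is a quotient of $X$, so in either case $S_q$ and $S_p$ are in $\cU$. This has two consequences. First, $S_q$ satisfies (T1) and (T2) for $\cU$. Second, for an indecomposable $Y\not\cong S_q$ in $\cM$ and $X\in\cU$, the maps $X_q\to Y_p$ of Lemma \ref{lem:node}(1) have image in $t_\cU Y$. Therefore
$$t_{F\cU}(FY)=F(t_\cU Y).$$
Neither $Y$ nor $t_\cU Y$ has a summand $S_q$, and (T2) is trivial for $U=S_p$. By Lemma \ref{lem:node}(2) and (3), the module $Y$ satisfies (T1) and (T2) for $\cU$ if and only if $FY$ satisfies them for $F\cU$. So $\cU$ and $F\cU$ are both $d$-torsion classes.
\end{proof}

The other sinks and sources of $\Lambda$ remain sinks and sources of $A$. We can therefore glue several disjoint pairs in succession, and the $d$-torsion classes of the result are those of $\Lambda$ that are balanced at every pair.

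\subsection{The circuit of a finite lattice}
\label{sec:circuit}

Fix a $d$-gate and a finite lattice $L$ with $\hat0\neq\hat1$. Let $L^*=L\setminus\{\hat0\}$. A \emph{labelled gate} is a copy of the gate together with a triple $(\alpha,\beta,\gamma)\in L^*\times L\times L$ such that either $\gamma=\alpha$, or $\gamma=\hat0$ and $\alpha\leq\beta$. Its terminals receive the labels
$$a,x\mapsto\alpha,\qquad b\mapsto\beta,\qquad y\mapsto\gamma,\qquad z\mapsto\alpha\vee\beta .$$
For $\theta\in L$, let $S(\theta)$ be the set of its terminals with label at most $\theta$. Then $S(\theta)\in\cS$. Indeed, if $\alpha\leq\theta$ this set is $\{a,x,y\}$ or $\Sigma$. If $\alpha\not\leq\theta$, it is $\emptyset$ or $\{b\}$ when $\gamma=\alpha$, and it is $\{y\}$ when $\gamma=\hat0$.

For each ordered pair $(\alpha,\beta)\in L^*\times L^*$, we take the following labelled gates.
$$
\begin{array}{c|l}
\text{gate}&\text{triple}\\ \hline
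E_{\alpha,\beta}&(\beta,\hat0,\beta)\\
G_{\alpha,\beta}&(\alpha,\beta,\hat0)\text{ if }\alpha\leq\beta,\text{ and }(\alpha,\beta,\alpha)\text{ otherwise}\\
R_{\alpha,\beta}&(\alpha\vee\beta,\alpha\vee\beta,\hat0)\\
R'_{\alpha,\beta}&(\alpha,\alpha,\hat0),\text{ present only if }\alpha\not\leq\beta
\end{array}
$$
Let $\Lambda$ be the direct product of all these gates. A $d$-torsion class of $\Lambda$ is a choice of a $d$-torsion class in each gate. We glue the following pairs of terminals, omitting the subscript $\alpha,\beta$ and omitting the last pair when $R'$ is absent:
$$y(E)\sim b(G),\qquad z(G)\sim b(R),\qquad y(G)\sim b(R').$$
Moreover, for each $\alpha\in L^*$, we arrange in a cycle all the gates whose triple starts with $\alpha$, and we glue the terminal $x$ of each of them to the terminal $a$ of the next. We call this cycle the \emph{ring} of $\alpha$. It is not empty, as it contains $G_{\alpha,\alpha}$. No terminal is glued twice, and glued terminals have equal labels. Let $A_L$ be the resulting algebra and $\cM_L$ its $d$-cluster tilting subcategory. By Proposition \ref{prop:gluing}, we identify $\tors{d}\cM_L$ with the poset of $d$-torsion classes of $\Lambda$ that are balanced at all glued pairs.

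For $\theta\in L$, let $\cU_\theta$ be the class given by $\cG_{S(\theta)}$ in each gate. It contains exactly the terminals with label at most $\theta$, so it is balanced.

\begin{proposition}
\label{prop:circuit}
The map $\theta\mapsto\cU_\theta$ is an isomorphism from $L$ to the interval $[\cU_{\hat0},\cU_{\hat1}]$ of $\tors{d}\cM_L$.
\end{proposition}

\begin{proof}
The map preserves the order. It also reflects it, since every element of $L^*$ is the label of a terminal. It remains to prove that each $\cV\in[\cU_{\hat0},\cU_{\hat1}]$ is of the form $\cU_\theta$. In each gate, $\cV$ lies in $[\cG_\emptyset,\cG_\Sigma]$ and contains the terminals labelled $\hat0$.

By (G2), in any gate $a\in\cV$ implies $x\in\cV$. So $\cV$ contains either all or none of the terminals $a$ and $x$ in the ring of $\alpha$. In the first case we say that $\alpha$ is \emph{active}. We also declare $\hat0$ to be active.

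We first show that \emph{the label of any terminal in $\cV$ is active}. This is clear for the terminals $a$ and $x$. In a gate $E$ we have $b\in\cV$, so by (G3) each of $y,z$ forces $x$, which has the same label. In a gate $R$ or $R'$ we have $y\in\cV$, so by (G3) each of $b,z$ forces $x$, which again has the same label. In a gate $G$, each of $b,y,z$ is labelled $\hat0$ or is glued to a terminal that we have just treated.

Now let $\alpha,\beta\in L^*$. The following hold in the gates with subscript $\alpha,\beta$.
\begin{enumerate}
\item[(i)] If $\beta$ is active, then $y(E)\in\cV$ by (G2), so $b(G)\in\cV$.
\item[(ii)] If $\beta$ is active and $\alpha\leq\beta$, then $b(G)\in\cV$ by (i), and $y(G)\in\cV$ as it is labelled $\hat0$. By (G3) we have $x(G)\in\cV$, so $\alpha$ is active.
\item[(iii)] If $\alpha$ and $\beta$ are active, then $z(G)\in\cV$ by (i) and (G2). So $b(R)\in\cV$, and $\alpha\vee\beta$ is active.
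\item[(iv)] If $\alpha$ is active and $\alpha\not\leq\beta$, then $y(G)\in\cV$ by (G2), so $b(R')\in\cV$.
\end{enumerate}
By (ii) and (iii), the active elements form an interval $[\hat0,\theta]$ of $L$. In each gate we thus have $\sigma(\cV)\subseteq S(\theta)$, and (G1) gives $\cV\subseteq\cU_\theta$.

Conversely, every terminal $a$ with label at most $\theta$ is in $\cV$. By (i), (iii) and (iv), so is every terminal $b$ with label at most $\theta$. By (G2), the class $\cV$ contains $\cG_{S(\theta)}$ in each gate where $S(\theta)\neq\{y\}$. In a gate where $S(\theta)=\{y\}$ we also have $S(\hat0)=\{y\}$, and we use $\cU_{\hat0}\subseteq\cV$. Hence $\cV=\cU_\theta$.
\end{proof}

\subsection{From $d$ to $d+1$}
\label{sec:lift}

Let $W$ be the path algebra of $1\leftarrow0\rightarrow2$. Its indecomposable modules are the projectives $S_1,S_2,P_0$ and the injectives $S_0,I_1,I_2$, with $\tau S_0=P_0$, $\tau I_1=S_2$ and $\tau I_2=S_1$. So $W$ is $2$-homogeneous $1$-representation-finite.

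Let $\Lambda$ be $2$-homogeneous $d$-representation-finite, with $d$-cluster tilting subcategory $\cM$. By Proposition \ref{prop:HI}, the algebra $\Lambda\otimes W$ is $2$-homogeneous $(d+1)$-representation-finite. In this section, $P$ denotes an indecomposable projective $\Lambda$-module, and $I,I'$ denote indecomposable injective ones. The space of morphisms between two tensor products is the tensor product of the two spaces of morphisms, and the K\"unneth formula gives
\begin{equation}
\label{eq:tau}
\tau_{d+1}(I\otimes I_1)=\tau_dI\otimes S_2,\qquad\tau_{d+1}(I\otimes S_0)=\tau_dI\otimes P_0 .
\end{equation}
For $\cU\subseteq\cM$ and $\cV\subseteq\cM^\uparrow$, we define
\begin{align*}
\cU^\uparrow&=\add\{P\otimes S_1,\ I\otimes I_1,\ I\otimes S_0\mid P,I\in\cU\},\\
\cV^-&=\add\big(\{P\mid P\otimes S_1\in\cV\}\cup\{I\mid I\otimes I_1\in\cV\}\big),\\
\cV^+&=\add\big(\{P\mid P\otimes S_1\in\cV\}\cup\{I\mid I\otimes S_0\in\cV\}\big).
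\end{align*}

\begin{lemma}
\label{lem:lift}
\begin{enumerate}
\item If $\cU$ is a $d$-torsion class, then $\cU^\uparrow$ is a $(d+1)$-torsion class.
\item If $\cV\subseteq\cM^\uparrow$ is a $(d+1)$-torsion class, then $\cV^-\subseteq\cV^+$ are $d$-torsion classes. Moreover, for $\cU\subseteq\cM$,
$$\cU^\uparrow\subseteq\cV\iff\cU\subseteq\cV^-\qquad\text{and}\qquad\cV\subseteq\cU^\uparrow\iff\cV^+\subseteq\cU .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota:S_1\to P_0$ be the inclusion.

(1) Write $t=t_\cU$. By Proposition \ref{prop:HI} and Lemma \ref{lem:injectives}, the trace of $\cU^\uparrow$ is
\begin{itemize}
\item $tP\otimes S_1$ in $P\otimes S_1$ and in $P\otimes P_0$;
\item $tI\otimes S_1$ in $I\otimes I_1$, when $I\notin\cU$;
\item zero in $P\otimes S_2$ and in $I\otimes I_2$, and also in $I\otimes S_0$ when $I\notin\cU$.
\end{itemize}
The remaining indecomposables are in $\cU^\uparrow$. The modules $tP$ and $tI$ above are projective and in $\cU$, so (T1) holds. Since $\Hom(S_1,S_2)=0$, by \eqref{eq:tau} we only have to check (T2$'$) for morphisms $f\otimes\iota:tN\otimes S_1\to\tau_dI'\otimes P_0$, where $I'\in\cU$ and $N$ is $P$ or $I$. By (T2$'$) for $\cU$, the morphism $f$ extends to $g:N\to\tau_dI'$. If $N=P$, then $g\otimes\iota$ and $g\otimes1$ are the required extensions. If $N=I$, then $g=0$, so $f=0$.

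(2) Since $I\otimes S_0$ is a quotient of $I\otimes I_1$, we have $\cV^-\subseteq\cV^+$, and the two equivalences follow. Let $\cP$ be the subcategory of projectives of $\cV^-$, which is also that of $\cV^+$, and write $t=t_\cP$. Let $\cU$ be $\cV^-$ or $\cV^+$. If $I'\in\cU$ and $I\notin\cU$, then $\Hom(I',I)=0$, by Lemma \ref{lem:injectives} applied to $\cV$ and to $I\otimes I_1$ or $I\otimes S_0$ respectively. Therefore $t_\cU N=tN$ for every indecomposable $N\in\cM$ outside $\cU$.

Fix such an $N$, and note that $N\notin\cV^-$. Put $N'=N\otimes S_1$ if $N$ is projective and $N'=N\otimes I_1$ otherwise. By the previous paragraph and $\Hom(S_0,I_1)=0$, we have $t_\cV N'=tN\otimes S_1$. This module is in $\cV$, so $tN\in\cP$, which is (T1) for $\cU$. Let $f:tN\to\tau_dI'$ with $I'\in\cU$. Since $I'\otimes S_0\in\cV$, the morphism $f\otimes\iota$ extends to $N'\to\tau_dI'\otimes P_0$. If $N$ is projective, this extension is $g\otimes\iota$ for an extension $g$ of $f$. If $N$ is injective, this extension is zero, so $f=0$. This proves (T2$'$) for $\cU$.
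\end{proof}

For a simple $\Lambda$-module $s$, put $s^\uparrow=s\otimes S_1$ if $s$ is projective and $s^\uparrow=s\otimes S_0$ if $s$ is injective. Then $s^\uparrow$ is simple, and is projective or injective accordingly. We have
\begin{equation}
\label{eq:simples}
s^\uparrow\in\cU^\uparrow\iff s\in\cU\qquad\text{and}\qquad s^\uparrow\in\cV\iff s\in\cV^+ .
\end{equation}

\begin{proposition}
\label{prop:lift}
If $\Lambda$ is a $d$-gate, then $\Lambda\otimes W$ is a $(d+1)$-gate, with terminals $s^\uparrow$ for $s\in\Sigma$ and classes $\cG_S^\uparrow$ for $S\in\cS$.
\end{proposition}

\begin{proof}
Let $\cV\in[\cG_\emptyset^\uparrow,\cG_\Sigma^\uparrow]$. By Lemma \ref{lem:lift}, both $\cV^-$ and $\cV^+$ are in $[\cG_\emptyset,\cG_\Sigma]$. By \eqref{eq:simples} we have $\sigma(\cV)=\sigma(\cV^+)$, so (G1) and (G3) for $\cV$ follow from the same conditions for $\cV^+$. The classes $\cV^-$ and $\cV^+$ have the same projectives, so (G2) for $\cV$ follows from (G2) for $\cV^-$.
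\end{proof}

\section{Main examples}
\label{sec:examples}

\subsection{A $2$-representation-finite algebra of type $\mathbf{A}$}
\label{sec:B}

Let $B$ be the algebra given by the quiver of Figure \ref{fig:B}, with indices in $\Z/3\Z$, and by the relations
$$(w_k\to v_k\to u_{k-1})=0,\qquad(o\to v_k\to u_k)=(o\to v_{k+1}\to u_k).$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
\node (o) at (0,0) {$o$};
\foreach \k in {0,1,2}{
  \node (v\k) at ({90+120*\k}:1.3) {$v_{\k}$};
  \node (u\k) at ({150+120*\k}:1.7) {$u_{\k}$};
  \node (w\k) at ({90+120*\k}:2.5) {$w_{\k}$};
  \draw[->] (o)--(v\k);
  \draw[->] (w\k)--(v\k);
  \draw[->] (v\k)--(u\k);
}
\draw[->] (v0)--(u2);
\draw[->] (v1)--(u0);
\draw[->] (v2)--(u1);
\end{tikzpicture}
\caption{The quiver of $B$, with sinks $u_0,u_1,u_2$ and sources $o,w_0,w_1,w_2$.}
\label{fig:B}
\end{figure}

This is one of the algebras of type $\mathbf{A}$ of Iyama and Oppermann \cite{IO}. In the notation of \cite[Section 3.2]{HI}, we have $n=2$, $s=4$ and $(o,u_0,v_0,w_0)=(111,120,210,300)$. The shift $k\mapsto k+1$ is the rotation $\omega$ of the coordinates, and the cut consists of the six arrows starting at some $u_k$. It is proved there that an $\omega$-stable cut gives an $\ell$-homogeneous $n$-representation-finite algebra with $\ell=\frac{s-1}{n+1}+1$. Thus $B$ is $2$-homogeneous $2$-representation-finite. (This property is shared by the opposite algebra, so the choice of left or right modules plays no role.)

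We denote a simple module by its vertex. The category $\cM_B=\add(B\oplus DB)$ has twenty indecomposables. They are the seven simples $u_k,w_k,o$ and the following modules, written by layers from top to socle:
\begin{gather*}
P(v_k)=(v_k\mid u_{k-1}u_k),\qquad P(w_k)=(w_k\mid v_k\mid u_k),\qquad P(o)=(o\mid v_0v_1v_2\mid u_0u_1u_2),\\
I(v_k)=(o\,w_k\mid v_k),\qquad I(u_k)=(o\,w_k\mid v_kv_{k+1}\mid u_k).
\end{gather*}
The next table gives the minimal projective resolutions $0\to Q_2\to Q_1\to Q_0\to I\to0$ of the injectives. Applying the Nakayama functor $\nu$ gives an exact sequence $0\to\tau_2I\to\nu Q_2\to\nu Q_1\to\nu Q_0\to0$, and the last column follows by counting composition factors.
$$
\begin{array}{c|c|c|c|c}
I&Q_2&Q_1&Q_0&\tau_2I\\ \hline
w_k&u_{k-1}&P(v_k)&P(w_k)&P(w_{k-1})\\
o&\bigoplus_ju_j&\bigoplus_jP(v_j)&P(o)&P(o)\\
I(v_k)&u_{k-1}\oplus u_{k+1}&\bigoplus_jP(v_j)&P(o)\oplus P(w_k)&P(v_{k-1})\\
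I(u_k)&u_{k-1}&P(v_{k-1})\oplus P(v_k)&P(o)\oplus P(w_k)&u_{k-1}
\end{array}
$$
By the first row, a set of modules $u_j$ and $w_k$ containing no pair $\{u_{k-1},w_k\}$ spans a $2$-torsion class.

\begin{lemma}
\label{lem:rules}
Let $\cU$ be a $2$-torsion class of $B$.
\begin{enumerate}
\item[(R1)] If a vertex $i$ that is not a sink is a composition factor of a module of $\cU$, then $I(i)\in\cU$. In particular, a composition factor $v_k$ forces $I(v_k),o,w_k\in\cU$.
\item[(R2)] If $P(v_k)\in\cU$, then $I(u_{k-1})\in\cU$.
\item[(R3)] If $u_{k-1},w_k\in\cU$, then $P(v_k),P(w_k),o\in\cU$.
\item[(R4)] If $u_k,o\in\cU$, then $P(w_k),w_k\in\cU$.
\item[(R5)] If $P(v_0),P(v_1),P(v_2)\in\cU$, then $P(o)\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t_\cU$.

(R1) We have $tI(i)\neq0$, and only sinks occur in the socle of a projective. Apply Lemma \ref{lem:injectives}.

(R2) The module $tI(u_{k-1})$ has $v_k$ as a composition factor. The only projectives with socle $u_{k-1}$ are $u_{k-1}$ and $P(w_{k-1})$, and they do not. Apply Lemma \ref{lem:injectives} again.

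(R3) If $tP(v_k)\neq P(v_k)$, then $tP(v_k)$ is semisimple with a summand $u_{k-1}$. It then has a nonzero morphism to $\tau_2w_k=P(w_{k-1})$. This contradicts (T2$'$), because $\Hom(P(v_k),P(w_{k-1}))=0$. So $P(v_k)\in\cU$, and $o\in\cU$ by (R1). Now $tP(w_k)$ contains $(v_k\mid u_k)$, which is not in $\cM_B$, so $tP(w_k)=P(w_k)$.

(R4) The module $tP(w_k)$ is $u_k$ or $P(w_k)$. A nonzero morphism $u_k\to\tau_2o=P(o)$ does not extend to $P(w_k)$, because $\Hom(P(w_k),P(o))=0$. So $P(w_k)\in\cU$, and $w_k\in\cU$ by (R1).

(R5) The module $tP(o)$ is projective and contains $\rad P(o)$, which is not projective.
\end{proof}

Let $\cK\subseteq\cM_B$ consist of the modules with no composition factor $u_2$, $v_2$ or $w_2$. Its indecomposables are
$$u_0,\ u_1,\ P(v_1),\ P(w_0),\ P(w_1)\qquad\text{and}\qquad o,\ w_0,\ w_1,\ I(v_0),\ I(v_1),\ I(u_0).$$

\begin{lemma}
\label{lem:K}
The subcategory $\cK$ is a $2$-torsion class.
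\end{lemma}

\begin{proof}
For an indecomposable $M\in\cM_B$ outside $\cK$, consider its largest submodule with no composition factor $u_2,v_2,w_2$. It is zero, except in the four cases
$$u_0\subset P(v_0),\qquad u_1\subset P(v_2),\qquad P(v_1)\subset P(o),\qquad P(w_1)\subset I(u_1).$$
These submodules are in $\cK$, so they are the traces and (T1) holds. The functor $\tau_2$ sends the six injectives of $\cK$ to $P(o)$, $P(w_2)$, $P(w_0)$, $P(v_2)$, $P(v_0)$ and $u_2$. In each of these six representations, the arrows $v_0\to u_0$, $v_2\to u_1$ and $o\to v_1$ act surjectively, and the space at $w_1$ is zero. These four facts give (T2$'$) in the four cases respectively.
\end{proof}

\begin{proposition}
\label{prop:Bgate}
The algebra $B$ is a $2$-gate, with terminals $(a,b,x,y,z)=(u_0,u_2,o,w_0,w_2)$ and classes
\begin{gather*}
\cG_\emptyset=\add\{u_1,w_1\},\qquad\cG_{\{b\}}=\add\{u_1,w_1,u_2\},\qquad\cG_{\{y\}}=\add\{u_1,w_1,w_0\},\\
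\cG_{\{a,x,y\}}=\cK,\qquad\cG_\Sigma=\cM_B .
\end{gather*}
\end{proposition}

\begin{proof}
These five subcategories are $2$-torsion classes and contain the stated terminals. Let $\cU$ be a $2$-torsion class containing $u_1$ and $w_1$.

(G1) Every non-simple indecomposable of $\cM_B$ has some $v_k$ as a composition factor. So if $o\notin\cU$, then by (R1) the indecomposables of $\cU$ are $u_1$, $w_1$ and the terminals in $\sigma(\cU)$. This settles the cases $S=\emptyset$, $\{b\}$ and $\{y\}$. Now suppose that $u_2,w_2\notin\cU$. By (R1), no module of $\cU$ has a composition factor $v_2$ or $w_2$. The only other indecomposables outside $\cK$ are $u_2$ and $P(v_0)$, and $P(v_0)\in\cU$ would give $I(u_2)\in\cU$ by (R2). So $\cU\subseteq\cK$. The case $S=\Sigma$ is trivial.

(G2) The first assertion is trivial. Suppose that $u_0\in\cU$. We obtain $P(v_1),P(w_1),o$ from (R3), then $I(u_0)$ from (R2), then $I(v_0),I(v_1),w_0$ from (R1), and $P(w_0)$ from (R4). So $\cK\subseteq\cU$. Suppose that also $u_2\in\cU$. We obtain $P(v_0)$ from (R3), then $I(u_2)$ from (R2), then $I(v_2),w_2$ from (R1), then $P(v_2),P(w_2)$ from (R3), then $I(u_1)$ from (R2), and $P(o)$ from (R5). So $\cU=\cM_B$.

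(G3) Apply (R3) to the pairs $\{u_1,w_2\}$ and $\{u_2,w_0\}$.
\end{proof}

\subsection{Lattices of $d$-torsion classes that are not join-semidistributive}
\label{sec:negative}

For $d\geq2$, let $B_d=B\otimes W^{\otimes(d-2)}$. By Propositions \ref{prop:Bgate} and \ref{prop:lift}, it is a $d$-gate.

\begin{theorem}
\label{thm:main}
Let $d\geq2$ and let $L$ be a finite lattice. There is a finite-dimensional algebra with a finite $d$-cluster tilting subcategory $\cM$ such that $L$ is isomorphic to an interval of $\tors{d}\cM$. For $d=2$, this interval can be chosen to be a principal order filter.
\end{theorem}

\begin{proof}
The case $|L|=1$ is trivial. Otherwise, apply Proposition \ref{prop:circuit} to the gate $B_d$. For $d=2$ we have $\cG_\Sigma=\cM_B$, so $\cU_{\hat1}$ is the maximum of the lattice.
\end{proof}

Thus, for each $d\geq2$, the intervals of the lattices $\tors{d}\cM$ with $\cM$ finite are exactly the finite lattices. The second part of the next corollary contrasts with type $\mathbf{A}$, where the nonempty open intervals are homotopy equivalent to spheres or points \cite[Section 3.4]{Seg}.

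\begin{corollary}
Let $d\geq2$.
\begin{enumerate}
\item An identity or quasi-identity that holds in all lattices of $d$-torsion classes holds in all finite lattices. In particular, the answer to \cite[Question 5.6]{Seg} is negative.
\item Every finite simplicial complex is homeomorphic to the order complex of an open interval of some lattice of $d$-torsion classes. In particular, the M\"obius functions of these lattices take all integer values.
\end{enumerate}
\end{corollary}

\begin{proof}
Intervals are sublattices, which gives (1). For (2), apply Theorem \ref{thm:main} to the poset of faces of the complex with a maximum adjoined, and recall that the M\"obius function is the reduced Euler characteristic of the open interval.
\end{proof}

\begin{example}
\label{ex:M4}
In $B$, glue $u_k$ to $w_{k-1}$ for the three values of $k$. The resulting algebra has seven simple modules. The classes $\add o$ and $\add\{u_k,w_{k-1}\}$ are balanced $2$-torsion classes. By (R1) and (R3), any other nonzero balanced class contains $o$ and some $u_k$. By (R4) it then contains $w_k$, hence $u_{k+1}$. Repeating this, it contains all the $u_j$ and $w_j$, so it is $\cM_B$ by (G2). The whole lattice of $2$-torsion classes is therefore the modular lattice of length two with four atoms.
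\end{example}

The quivers of the algebras $A_L$ have oriented cycles. The next result shows that the failure of Segovia's theorem does not depend on this.

\begin{theorem}
\label{thm:RF}
For every $d\geq2$, the algebra $B_d$ is $d$-representation-finite with acyclic quiver, and its lattice of $d$-torsion classes is neither join-semidistributive nor left modular.
\end{theorem}

\begin{proof}
For a $2$-torsion class $\cC$ of $B$ and a module $s$ among $u_k,w_k,o$, let $\overline{\cC}$ and $\overline{s}$ be obtained by applying $d-2$ times the operation $\uparrow$ of Section \ref{sec:lift}. Write $\langle s\rangle=\add\overline{s}$, which is a $d$-torsion class. We will use the following fact.
\begin{itemize}
\item[$(\ast)$] If every $2$-torsion class containing the simples $s_1,\dots,s_m$ contains the simple $s$, then $\langle s\rangle\leq\langle s_1\rangle\vee\cdots\vee\langle s_m\rangle$.
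\end{itemize}
Indeed, this join $\cV$ is contained in $\overline{\cM_B}$. Applying $d-2$ times the operation $\cV\mapsto\cV^+$ gives a $2$-torsion class by Lemma \ref{lem:lift}, and we conclude with \eqref{eq:simples}.

Let $\cU=\add\{\overline{u}_0,\overline{u}_1,\overline{u}_2\}$. By (R3), (R4) and $(\ast)$, each $\cU\vee\langle w_k\rangle$ contains all the $\overline{w}_j$. Hence
$$\cU\vee\langle w_0\rangle=\cU\vee\langle w_1\rangle\neq\cU=\cU\vee(\langle w_0\rangle\wedge\langle w_1\rangle),$$
and the lattice is not join-semidistributive.

It remains to prove that no atom is left modular. As for $B$, only sinks occur in the socles of the projective $B_d$-modules, so the first sentence of (R1) holds for $B_d$. If there is an arrow $j\to i$, then $j$ is a composition factor of $I(i)$. As the quiver is acyclic, every nonzero $d$-torsion class thus contains a simple projective or a simple injective. Up to the rotation of $B$ and the symmetry of the factors $W$, every atom is therefore $\langle s\rangle$ for some $s\in\{u_0,o,w_2\}$. Choose $r$, $r'$ and $\cC$ as follows.
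$$
\begin{array}{c|c|c|c}
s&r&r'&\cC\\ \hline
u_0&w_1&o&\add DB\\
o&u_0&w_0&\add\{u_0,w_0\}\\
w_2&u_1&o&\cK
\end{array}
$$
In each row, $\cC$ is a $2$-torsion class containing $r$ and $r'$ but not $s$. (For $\add DB$, all traces in projectives are zero.) By (R3), (R4) and $(\ast)$, we have $\langle r'\rangle\leq\langle r\rangle\vee\langle s\rangle$. So $(\langle r\rangle\vee\langle s\rangle)\wedge\overline{\cC}$ contains $\overline{r'}$, whereas $\langle r\rangle\vee(\langle s\rangle\wedge\overline{\cC})=\langle r\rangle$ does not. Since $\langle r\rangle\leq\overline{\cC}$, the atom $\langle s\rangle$ is not left modular.
\end{proof}

\begin{remark}
\label{rem:extremal}
The third property in Segovia's theorem does hold for $B_d$. More generally, suppose that $\cM$ has $m$ indecomposables and no cycle of nonzero non-isomorphisms between them. By the proof of \cite[Theorem B]{BJS}, the lattice $\tors{d}\cM$ has length $m$, so it has at least $m$ join-irreducibles. Each join-irreducible is generated by one indecomposable, so there are exactly $m$ of them. Thus $\tors{d}\cM$ is join-extremal.
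\end{remark}

\subsection{Higher Nakayama algebras of types $\mathbf{A}_\infty^\infty$ and $\widetilde{\mathbf{A}}$}
\label{sec:Nakayama}

In this section $d\geq1$, and $\ul$ is a Kupisch series of type $\mathbf{A}_\infty^\infty$. For integers $r\leq s$, consider the \emph{window} $O_{r,s}=os_{\ul}^{d+1}\cap[r,s]^{d+1}$. After translation by $-r$, it becomes $os_{\ul'}^{d+1}$ for the Kupisch series $\ul'$ of type $\mathbf{A}_{s-r+1}$ given by $l'_i=\min(l_{r+i},i+1)$. We view $L_{\ul'}^d$ as a lattice of subsets of $O_{r,s}$ and denote it by $L_{r,s}$.

\begin{lemma}
\label{lem:window}
The map $\pi_{r,s}:L_{\ul}^d\to L_{r,s}$ given by $T\mapsto T\cap O_{r,s}$ is surjective and preserves arbitrary meets and joins.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AHJKPT}, the map is well defined, and it preserves intersections. For a sequence $x$, let $\tilde x_i=\max(x_i,r)$. If $x\in os_{\ul}^{d+1}$ and $x_{d+1}\in[r,s]$, then $\tilde x\in O_{r,s}$. For $R\in L_{r,s}$, put
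$$\rho(R)=\{x\in os_{\ul}^{d+1}\mid x_{d+1}\notin[r,s]\text{ or }\tilde x\in R\}.$$
Then $\rho(R)\cap O_{r,s}=R$. For $T\in L_{\ul}^d$, condition (N1) shows that $\pi_{r,s}(T)\subseteq R$ if and only if $T\subseteq\rho(R)$. It is thus enough to prove that $\rho(R)\in L_{\ul}^d$, for then $\pi_{r,s}$ is surjective and has a right adjoint.

Condition (N1) is clear. Let $x,z\in\rho(R)$ and $y$ be as in (N2). Since $y\geq x$, by (N1) we may assume that $y_{d+1}=z_{d+1}$, and also that this entry is in $[r,s]$. So $\tilde z\in R$, and we must show that $\tilde y\in R$. If $x_{d+1}<r$, then $y_i\leq z_i\leq x_{i+1}+1\leq r$ for $i\leq d$, so $\tilde y=\tilde z$. Otherwise $r\leq x_{d+1}<z_{d+1}\leq s$, so $\tilde x\in R$. Define $z'$ by $z'_i=\max(z_i,r+1)$. Then $z'\in R$, by (N1) applied to $\tilde z$. Since $z'_i-1=\max(z_i-1,r)$, the pair $\tilde x,z'$ satisfies the inequalities of (N2). Finally, $\tilde y_i=z'_i$ if $y_i=z_i>r$, and $\tilde y_i=\tilde x_i$ otherwise. So $\tilde y\in R$ by (N2).
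\end{proof}

\begin{theorem}
\label{thm:infinite}
For $\ul$ of type $\mathbf{A}_\infty^\infty$, the lattice $L_{\ul}^d$ is completely join-semidistributive and left modular.
\end{theorem}

\begin{proof}
The maps $\pi_{r,s}$ separate the elements of $L_{\ul}^d$. By Lemma \ref{lem:window}, an equality between meets and joins can therefore be checked in the lattices $L_{r,s}$. These are finite and join-semidistributive by Theorem \ref{thm:Segovia}, which gives the first assertion.

In (N1) and (N2) we always have $y\geq x$, so the final segments of $os_{\ul}^{d+1}$ are in $L_{\ul}^d$. They form a maximal chain, even among all subsets. Their images under $\pi_{r,s}$ are final segments of $O_{r,s}$, which are left modular in $L_{r,s}$ by Theorem \ref{thm:Segovia}. Hence they are left modular in $L_{\ul}^d$.
\end{proof}

Suppose now that $\ul$ is $n$-periodic. The group $\Gamma$ generated by the translation by $n$ acts freely on the higher Nakayama category of $\ul$. The orbit algebra is the higher Nakayama algebra of type $\widetilde{\mathbf{A}}_{n-1}$, and the exact push-down functor $F$ sends the $d$-cluster tilting subcategory $\cM$ of Section \ref{sec:backNak} to a $d$-cluster tilting subcategory $F\cM$ \cite[Theorem 4.12]{JK}. By covering theory \cite{Gab,DI}, the functor $F$ preserves indecomposability, it identifies two indecomposables exactly when they are in the same $\Gamma$-orbit, and it induces natural isomorphisms
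\begin{equation}
\label{eq:cover}
\bigoplus_{g\in\Gamma}\Ext^i(gX,Y)\cong\Ext^i(FX,FY)\qquad\text{for all }i\geq0 .
\end{equation}

\begin{theorem}
\label{thm:cyclic}
The lattice of $d$-torsion classes of a higher Nakayama algebra of type $\widetilde{\mathbf{A}}$ is isomorphic to a sublattice of that of a higher Nakayama algebra of type $\mathbf{A}$. In particular, it is join-congruence uniform and join-semidistributive.
\end{theorem}

\begin{proof}
The subcategories of $F\cM$ correspond to the $\Gamma$-invariant subcategories $\cU$ of $\cM$. By \eqref{eq:cover} for $i=0$, we have $t_{F\cU}(FY)=F(t_\cU Y)$. By \eqref{eq:cover} for $i=d$ and Lemma \ref{lem:criterion}, it follows that $F\cU$ is a $d$-torsion class if and only if $\cU$ is one. So $\tors{d}F\cM$ is isomorphic to the sublattice of $\Gamma$-invariant elements of $L_{\ul}^d$. If $s-r\geq n+\max_il_i$, then every $\Gamma$-orbit meets $O_{r,s}$. The lattice morphism $\pi_{r,s}$ is then injective on this sublattice, and we conclude with Theorem \ref{thm:Segovia}.
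\end{proof}

\begin{example}
Take $n=2$ and $l_i=2$ for all $i$. The sequences with a given last entry form a chain of $d+1$ elements. An invariant class containing last entries of both parities contains all constant sequences by (N1), and then all sequences by (N2) and (N1). When only one parity occurs, (N2) follows from (N1). So the lattice consists of two chains of length $d+2$ sharing only their ends. It is neither left modular nor join-extremal, so these two properties cannot be added to Theorem \ref{thm:cyclic}.
\end{example}

\section{Open questions}
\label{sec:open}

Each vertex glued between two different gates gives an atom of $\tors{d}\cM_L$, and our construction creates many such atoms outside the interval that we want. It therefore does not settle the following question, although Example \ref{ex:M4} realizes one lattice that is not semidistributive.

\begin{question}
For $d\geq2$, is every finite lattice isomorphic to a whole lattice $\tors{d}\cM$?
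\end{question}

The rings of Section \ref{sec:circuit} make essential use of oriented cycles. Without cycles the lattice is join-extremal by Remark \ref{rem:extremal}, but this puts no restriction on its intervals \cite{Mar}.

\begin{question}
Is every finite lattice an interval in the lattice of $d$-torsion classes of a $d$-representation-finite algebra with acyclic quiver?
\end{question}

Finally, the algebra $B$ and the Auslander algebra of the linearly oriented quiver $\mathbf{A}_4$ come from two cuts of the same quiver \cite{IO}. Only the second has a join-semidistributive lattice of $2$-torsion classes.

\begin{question}
Which cuts give a $d$-representation-finite algebra of type $\mathbf{A}$ whose lattice of $d$-torsion classes is join-semidistributive?
\end{question}

\end{document}
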